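\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title[The sign of the Euler characteristic]{The sign of the Euler characteristic of arithmetic groups: a short proof of profiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newcommand{\alg}[1]{\underline{#1}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
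\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\begin{abstract}
Kammeyer, Kionke, Raimbault and Sauer showed that profinitely commensurable arithmetic groups with finite congruence kernel have Euler characteristics of the same sign. We give a short proof of their theorem for arbitrary linear algebraic groups over number fields. It needs neither strong approximation, nor Galois cohomology, nor Chebotarev's density theorem.
\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a finitely generated group $\Gamma$ are recorded by its profinite completion $\widehat{\Gamma}$. An arithmetic group is in general not determined by its completion, even among arithmetic groups \cite{Aka}, so one asks which of its invariants are. Kammeyer, Kionke, Raimbault and Sauer \cite{KKRS} found that, among arithmetic groups with the congruence subgroup property, the completion determines the sign of the Euler characteristic, though not its value. This note gives a simpler proof of the statement about the sign.

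\subsection{Main results}
The following is \cite[Theorem~1.1]{KKRS}.

\begin{theorem}[Kammeyer--Kionke--Raimbault--Sauer]\label{thm:main}
For $i=1,2$, let $\Gamma_i$ be an arithmetic subgroup of a linear algebraic group $\alg{G}_i$ over a number field $k_i$. If both $\alg{G}_i$ have finite congruence kernel and the groups $\Gamma_1$, $\Gamma_2$ are profinitely commensurable, then $\sign\chi(\Gamma_1)=\sign\chi(\Gamma_2)$.
\end{theorem}

Here $\chi$ is the rational Euler characteristic, and $\sign$ has values in $\{-1,0,1\}$. For a $k$-group $\alg{G}\le\GL_n$, the \emph{arithmetic} subgroups are the subgroups $\Gamma\le\alg{G}(k)$ commensurable with $\alg{G}(\calO_k)$. The \emph{congruence completion} $\overline{\Gamma}$ is the closure of $\Gamma$ in the group of finite adelic points of $\alg{G}$. The \emph{congruence kernel} of $\alg{G}$ is finite if and only if the natural surjection $\widehat{\Gamma}\to\overline{\Gamma}$ has finite kernel for one, and then for every, arithmetic subgroup $\Gamma$. We call profinite groups \emph{commensurable} if they contain open subgroups that are isomorphic as topological groups. \emph{Profinite commensurability} of $\Gamma_1$ and $\Gamma_2$ means commensurability of $\widehat{\Gamma}_1$ and $\widehat{\Gamma}_2$.

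We use the hypothesis on congruence kernels only to pass from $\widehat{\Gamma}_i$ to $\overline{\Gamma}_i$. What we actually prove is the following.

\begin{theorem}\label{thm:congruence}
Let $\Gamma_1$ and $\Gamma_2$ be arithmetic subgroups of linear algebraic groups over number fields. If $\overline{\Gamma}_1$ and $\overline{\Gamma}_2$ are commensurable, then $\sign\chi(\Gamma_1)=\sign\chi(\Gamma_2)$.
\end{theorem}

\subsection{Comments on earlier work}
We keep the plan of \cite{KKRS}. One recovers the $p$-adic Lie algebras from the completion, an idea already used by Aka \cite[Proposition~14]{Aka}, and shows that they determine the fundamental rank and the dimension of the symmetric space modulo~$4$. We simplify the proof in three places.

\begin{enumerate}
\item In \cite[Lemma~2.2 and Proposition~2.4]{KKRS}, strong approximation is used to write an open subgroup of the completion as a product over all primes, and two such products are compared by means of uniform pro-$p$ groups. We observe instead that a high derived subgroup of a Sylow pro-$p$ subgroup of $\overline{\Gamma}$ is isomorphic to an open subgroup of $\alg{G}(\bbQ_p)$. This requires only that $\Gamma$ be Zariski dense in the semisimple group $\alg{G}$.

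\item As a result, it is enough to replace $\alg{G}$ by the Zariski closure of $\Gamma$. We need not know that a finite congruence kernel forces simple connectedness, or that it is inherited by derived subgroups and certain quotients.

\item The fundamental ranks are compared in \cite[2.6--2.10]{KKRS} by way of inner forms. This uses Chebotarev's theorem, non-abelian Galois cohomology, and a study of involutions and their cohomology on maximal compact subgroups. We read the fundamental rank off the action of complex conjugation on the Dynkin diagram. A congruence modulo~$4$ provides a prime at which this action is visible.
\end{enumerate}

Two arguments are adapted from \cite{KKRS}. The use of the Killing form in Proposition~\ref{prop:dimension} is that of \cite[Proposition~2.5]{KKRS}, which builds on Rohlfs--Speh \cite{RohlfsSpeh}; we only replace Weil's product formula by Hilbert's. Lemma~\ref{lem:radical} is a variant of \cite[Lemmas~3.1 and~3.2]{KKRS}. Some other ingredients are classical, and we include their short proofs. The openness of the $p$-adic closure of a Zariski dense group is a standard Lie algebra argument, compare \cite{Nikolov}. Formula~\eqref{eq:delta} comes from the construction behind Vogan diagrams \cite[Section~VI.8]{Knapp}. Lemma~\ref{lem:conjugation} is a special case of Chebotarev's theorem, proved in the manner of the Euclidean argument for primes congruent to $3$ modulo~$4$; see \cite{AngeloXu} for a related passage from the finite places to the real one.

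The closest later work is by Kammeyer and Serafini \cite{KammeyerSerafini}, who also formulate their result for congruence completions. They treat $S$-arithmetic subgroups of simply connected absolutely almost simple groups not of type ${}^6D_4$, using adelic superrigidity, Poitou--Tate duality and a type by type analysis. We make no claim about $S$-arithmetic groups.

\subsection{Outline}
Section~\ref{sec:invariance} deals with Zariski dense subgroups of semisimple groups. In Section~\ref{sec:conclusion} we show that the congruence completion detects semisimplicity and deduce the two theorems.

\section{Congruence invariance of fundamental rank and dimension mod 4}\label{sec:invariance}

Restriction of scalars preserves arithmetic subgroups and groups of finite adelic points, hence congruence completions. So from now on all algebraic groups are defined over $\bbQ$. For any subgroup $\Gamma\le\GL_n(\bbZ)$ we write $\overline{\Gamma}$ for its closure in $\prod_p\GL_n(\bbZ_p)$, and we write $\pi_p$ for the projection to the factor at $p$.

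Let $\alg{G}$ be a connected semisimple group with Lie algebra $\fg$ over $\bbQ$, and let $\fg\otimes\bbR=\fk\oplus\fp$ be a Cartan decomposition. The symmetric space $X$ of $G=\alg{G}(\bbR)$ has dimension $\dim\fp$, and the \emph{fundamental rank} is
\[ \delta(G)=\rank(\fg\otimes_\bbQ\bbC)-\rank(\fk\otimes_\bbR\bbC). \]
The goal of this section is the following result.

\begin{theorem}\label{thm:technical}
For $i=1,2$, let $\alg{G}_i\le\GL_n$ be connected and semisimple, and let $\Gamma_i\le\alg{G}_i(\bbZ)$ be Zariski dense in $\alg{G}_i$. If $\overline{\Gamma}_1\cong\overline{\Gamma}_2$, then
\begin{enumerate}[(i)]
\item $\delta(G_1)=\delta(G_2)$, and
\item $\dim X_1\equiv\dim X_2 \bmod 4$.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:sylow} recovers the Lie algebras $\fg_i\otimes\bbQ_p$ from $\overline{\Gamma}_i$. Propositions~\ref{prop:rank} and~\ref{prop:dimension} then derive (i) and (ii) from these Lie algebras alone.

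Recall that a profinite group has Sylow pro-$p$ subgroups, and that continuous epimorphisms map them onto Sylow pro-$p$ subgroups \cite[I.1.4]{SerreGalois}. Closed subgroups of Lie groups over $\bbQ_p$ are Lie subgroups, and continuous homomorphisms between such groups are analytic \cite[Part~II, V.9]{SerreLie}. For a profinite group $P$ we put $P^{(0)}=P$ and let $P^{(r+1)}$ be the closure of $[P^{(r)},P^{(r)}]$.

\begin{proposition}\label{prop:sylow}
Let $\alg{G}\le\GL_n$ be connected and semisimple, let $\Gamma\le\alg{G}(\bbZ)$ be Zariski dense in $\alg{G}$, and let $P$ be a Sylow pro-$p$ subgroup of $\overline{\Gamma}$. Then $\pi_p$ maps $P^{(n)}$ isomorphically onto an open subgroup of $\alg{G}(\bbQ_p)$.
\end{proposition}

\begin{proof}
\emph{Injectivity.} Let $\ell\neq p$ be a prime. Since $\GL_n(\bbZ_\ell)$ has an open pro-$\ell$ subgroup, $\pi_\ell(P)$ is a finite $p$-group. Representations of finite $p$-groups over an algebraically closed field of characteristic zero are monomial \cite[8.5, Theorem~16]{SerreRep}. So $\pi_\ell(P)$ has an abelian normal subgroup whose quotient is a $p$-subgroup of the symmetric group $S_n$. This quotient has order at most $p^{n-1}$, hence derived length at most $n-1$. Thus $\pi_\ell(P^{(n)})=1$ for all $\ell\neq p$, and $\pi_p$ is injective on the compact group $P^{(n)}$.

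\emph{Openness.} Put $\fg_p=\fg\otimes\bbQ_p$, and let $\fu\subseteq\fg_p$ be the Lie algebra of the compact group $U=\pi_p(\overline{\Gamma})$. It is stable under $\Ad(\Gamma)$, so by Zariski density it is an ideal. Hence $\fu$, and therefore an open subgroup of $U$, acts trivially on $\fg_p/\fu$. That subgroup contains a finite index subgroup of $\Gamma$, which is still Zariski dense because $\alg{G}$ is connected. So $\alg{G}$ acts trivially on $\fg_p/\fu$. This gives $\fg_p=[\fg_p,\fg_p]\subseteq\fu$, and $U$ is open in $\alg{G}(\bbQ_p)$.

The matrices in $U$ that are congruent to $1$ modulo $p$ form an open normal pro-$p$ subgroup. The Sylow subgroup $\pi_p(P)$ of $U$ contains it and so is open as well. Finally, if $V\le\alg{G}(\bbQ_p)$ is compact and open, then so is $V^{(1)}$: since $V/V^{(1)}$ is abelian, the Lie algebra of $V^{(1)}$ contains $[\fg_p,\fg_p]=\fg_p$. By induction, $\pi_p(P^{(n)})=\pi_p(P)^{(n)}$ is open.
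\end{proof}

To get from the finite places to the real one, we place complex conjugation in a decomposition group. We denote complex conjugation by $c$.

\begin{lemma}\label{lem:conjugation}
Let $L\subset\bbC$ be a finite Galois extension of $\bbQ$ containing $\sqrt{-1}$. Then $c(\fP)=\fP$ for some nonzero prime ideal $\fP$ of $\calO_L$.
\end{lemma}

\begin{proof}
Let $F=L\cap\bbR$, so that $L=F(\sqrt{-1})$. As $F$ has a real embedding, the norm $N\colon F\otimes_\bbQ\bbR\to\bbR$ is negative on a nonempty open cone. This cone contains arbitrarily large balls, hence a point $a$ of the translated lattice $1+4\calO_F$. Since $N(a)\equiv 1\bmod 4$, the ideal $a\calO_F$ has norm $-N(a)\equiv 3\bmod 4$. One of its prime factors $\fq$ therefore satisfies $|\calO_F/\fq|\equiv 3\bmod 4$. Then $-1$ is not a square modulo $\fq$, so $\fq$ is inert in $L$, and we take $\fP=\fq\calO_L$.
\end{proof}

We recall the Galois action on the Dynkin diagram, also called the $*$-action; see \cite[VIII, \S5.3]{Bourbaki} and \cite[2.3]{Tits}. Let $\fg$ be a semisimple Lie algebra over a field $k$ of characteristic zero. Consider pairs $(\fh,\Delta)$ consisting of a Cartan subalgebra of $\fg\otimes_k\overline{k}$ and a basis of its root system. Any two pairs are conjugate by an inner automorphism, and the resulting bijection of bases does not depend on the automorphism chosen. Identifying all bases in this way gives the Dynkin diagram $D$ of $\fg$. The group $\Gal(\overline{k}/k)$ permutes the pairs and thus acts on $D$. If $\fh$ is defined over $k$, then $\sigma$ acts on $D=\Delta$ by $\sigma_D=w\sigma$, where $w$ is the element of the Weyl group with $w\sigma\Delta=\Delta$. By construction, $k$-isomorphisms of Lie algebras induce equivariant isomorphisms of diagrams. Extending $k$ leaves $D$ unchanged and restricts the action.

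\begin{proposition}\label{prop:rank}
Let $\alg{G}_1$, $\alg{G}_2$ be connected and semisimple with $\fg_1\otimes\bbQ_p\cong\fg_2\otimes\bbQ_p$ for all primes $p$. Then $\delta(G_1)=\delta(G_2)$.
\end{proposition}

\begin{proof}
Choose a finite Galois extension $L\subset\bbC$ of $\bbQ$ containing $\sqrt{-1}$ such that the Galois actions on both diagrams $D_1$, $D_2$ factor through $\Gal(L/\bbQ)$. Let $\fP$ be as in Lemma~\ref{lem:conjugation}, and let $p$ be the prime below it. An isomorphism $\fg_1\otimes\bbQ_p\cong\fg_2\otimes\bbQ_p$ induces an isomorphism $D_1\cong D_2$ that commutes with the decomposition group $\Gal(L_\fP/\bbQ_p)$, and in particular with $c$.

It remains to see that, for a single group $\alg{G}$, the pair $(D,c_D)$ determines $\delta(G)$. Let $\ft\subseteq\fk$ be maximal abelian. Its centralizer in $\fg\otimes\bbR$ is a Cartan subalgebra $\ft\oplus\fa$ with $\fa\subseteq\fp$ \cite[Proposition~6.60]{Knapp}, so $\delta(G)=\dim\fa$. For the inner product given by the Cartan involution, $\ad\ft$ is skew-symmetric and $\ad\fa$ is symmetric. Hence the real span $E$ of the roots is the dual of $\sqrt{-1}\,\ft\oplus\fa$. As $c$ acts by $-1$ on the first summand and by $1$ on the second, its fixed space in $E$ has dimension $\delta(G)$.

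No root vanishes on $\ft$, for its root space would centralize $\ft$. So there is a regular element $x\in\sqrt{-1}\,\ft$. Since $cx=-x$, the basis $\Delta$ defined by $x$ satisfies $c\Delta=-\Delta$. Thus $c_D=w_0c$, where $w_0=w_0^{-1}$ is the longest element of the Weyl group. Identifying $E$ with $\bbR^D$ by means of $\Delta$, we obtain
\begin{equation}\label{eq:delta}
\delta(G)=\dim\ker\bigl(w_0c_D-1\colon\bbR^D\to\bbR^D\bigr).
\end{equation}
The diagram $D$ determines the action of $w_0$ on $\bbR^D$, so the right hand side depends only on $(D,c_D)$.
\end{proof}

\begin{proposition}\label{prop:dimension}
Under the assumptions of Proposition~\ref{prop:rank}, we have $\dim X_1\equiv\dim X_2\bmod 4$.
\end{proposition}

\begin{proof}
A nondegenerate rational quadratic form $q=\langle a_1,\dots,a_m\rangle$ has at each place $v$ of $\bbQ$ the Hasse invariant $\varepsilon_v(q)=\prod_{r<s}(a_r,a_s)_v\in\{\pm1\}$. It depends only on the isometry class of $q$ over $\bbQ_v$, and Hilbert's product formula gives $\prod_v\varepsilon_v(q)=1$; see \cite[IV.2.1 and IV.3.1]{SerreCourse}.

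Let $q_i$ be the negative of the Killing form of $\fg_i$. It is positive definite on $\fk_i$ and negative definite on $\fp_i$, so a diagonalization has exactly $d_i=\dim X_i$ negative entries. As $q_1$ and $q_2$ are isometric over every $\bbQ_p$, the number
\[ (-1)^{d_i(d_i-1)/2}=\varepsilon_\infty(q_i)=\prod_p\varepsilon_p(q_i) \]
does not depend on $i$. Moreover, dimension and rank of a complex reductive Lie algebra have the same parity, because roots come in pairs. Hence $d_i\equiv\delta(G_i)\bmod 2$, and $d_1\equiv d_2\bmod 2$ by Proposition~\ref{prop:rank}. The parities of $d$ and $d(d-1)/2$ together determine $d$ modulo~$4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
An isomorphism $\overline{\Gamma}_1\to\overline{\Gamma}_2$ takes a Sylow pro-$p$ subgroup $P_1$ to a Sylow pro-$p$ subgroup $P_2$, and $P_1^{(n)}$ to $P_2^{(n)}$. By Proposition~\ref{prop:sylow}, $P_i^{(n)}$ is a $p$-adic Lie group with Lie algebra $\fg_i\otimes\bbQ_p$. So $\fg_1\otimes\bbQ_p\cong\fg_2\otimes\bbQ_p$ for all $p$, and Propositions~\ref{prop:rank} and~\ref{prop:dimension} apply.
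\end{proof}

\section{Proof of the main results}\label{sec:conclusion}

We need three classical facts about arithmetic groups. None of them concerns completions.

\begin{enumerate}[(A)]
\item A surjective $\bbQ$-morphism of linear algebraic groups maps arithmetic subgroups onto arithmetic subgroups \cite[Theorem~4.1]{PlatonovRapinchuk}.

\item An arithmetic group has a torsion-free subgroup of finite index with a finite classifying space \cite[11.1]{BorelSerre}. In particular, it is finitely generated and $\chi$ is defined. Passing to a subgroup of finite index multiplies $\chi$ by the index, and $\chi(\Gamma)=\chi(A)\chi(\Gamma/A)$ if $A\trianglelefteq\Gamma$ and all three groups are arithmetic \cite[Proposition~IX.7.3]{Brown}.

\item If $\Gamma$ is an arithmetic subgroup of a connected semisimple group $\alg{G}$, then
\[ \sign\chi(\Gamma)=\begin{cases}(-1)^{(\dim X)/2} & \text{if }\delta(G)=0,\\ 0 & \text{otherwise.}\end{cases} \]
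This is Harder's Gau{\ss}--Bonnet theorem \cite{Harder} combined with the sign of the Euler--Poincar\'e measure \cite[3.2]{SerreDiscrete}. The proof in \cite{KKRS} ends with the same formula.
\end{enumerate}

The next lemma separates the semisimple case from all others.

\begin{lemma}\label{lem:radical}
Let $\alg{G}\le\GL_n$ be connected, and let $\Gamma\le\alg{G}(\bbZ)$ be a torsion-free arithmetic subgroup that is Zariski dense in $\alg{G}$.
\begin{enumerate}[(i)]
\item If $\alg{G}$ is semisimple, then every abelian normal subgroup of $\overline{\Gamma}$ has finite exponent.
\item If $\alg{G}$ is not semisimple, then $\overline{\Gamma}$ has an abelian normal subgroup of infinite exponent, and $\chi(\Gamma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A\trianglelefteq\overline{\Gamma}$ be abelian. The Zariski closure of $\pi_p(A)$ in $\alg{G}\times_\bbQ\bbQ_p$ is commutative and normalized by $\Gamma$, hence normal. Since $\alg{G}$ is semisimple and connected, this closure is finite and central. So the order of the center of $\alg{G}(\overline{\bbQ})$ annihilates $\pi_p(A)$ for every $p$, and thus annihilates $A$.

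(ii) We first find a commutative normal $\bbQ$-subgroup $\alg{Z}\le\alg{G}$ with $\alg{Z}(\bbZ)$ infinite. If the unipotent radical of $\alg{G}$ is nontrivial, let $\alg{Z}$ be its center. A nonzero rational element $x$ of the Lie algebra of $\alg{Z}$ is a nilpotent matrix. For sufficiently divisible $m\ge1$, the matrix $\exp(mx)$ lies in $\alg{Z}(\bbZ)$, and it has infinite order.

Otherwise $\alg{G}$ is reductive. Let $\alg{Z}$ be its connected center and $\alg{G}'$ its derived subgroup. By (A), applied to the multiplication map $\alg{Z}\times\alg{G}'\to\alg{G}$, the group $\alg{Z}(\bbZ)\,\alg{G}'(\bbZ)$ is commensurable with $\Gamma$, hence Zariski dense. As $\dim\alg{G}'<\dim\alg{G}$, the group $\alg{Z}(\bbZ)$ is again infinite.

In both cases $A=\Gamma\cap\alg{Z}(\bbQ)$ is normal in $\Gamma$ and of finite index in $\alg{Z}(\bbZ)$. So $A\cong\bbZ^r$ with $r\ge1$, and its closure in $\overline{\Gamma}$ is the required subgroup. By (A), the quotient $\Gamma/A$ is an arithmetic subgroup of $\alg{G}/\alg{Z}$. Now (B) gives $\chi(\Gamma)=\chi(\bbZ^r)\chi(\Gamma/A)=0$.
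\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Restrict scalars to $\bbQ$ and embed both algebraic groups in the same $\GL_n$. Passing to a finite index subgroup of $\Gamma_i$ does not change $\sign\chi(\Gamma_i)$ and replaces $\overline{\Gamma}_i$ by an open subgroup. We may therefore assume that $\Gamma_i$ is torsion-free, lies in $\GL_n(\bbZ)$, and has connected Zariski closure. Let $\alg{G}_i$ now denote this closure. It is a $\bbQ$-subgroup of the original group, so $\Gamma_i$ has finite index in $\alg{G}_i(\bbZ)$.

These properties persist in finite index subgroups. Every open subgroup $U\le\overline{\Gamma}_i$ is the closure of the finite index subgroup $U\cap\Gamma_i$, so we may also assume that $\overline{\Gamma}_1\cong\overline{\Gamma}_2$.

By Lemma~\ref{lem:radical}, either both groups $\alg{G}_i$ are semisimple or neither is. If neither is, the same lemma gives $\chi(\Gamma_1)=\chi(\Gamma_2)=0$. If both are, Theorem~\ref{thm:technical} and (C) give $\sign\chi(\Gamma_1)=\sign\chi(\Gamma_2)$.
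\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The kernel of $\widehat{\Gamma}_i\to\overline{\Gamma}_i$ is finite, so some open subgroup of $\widehat{\Gamma}_i$ meets it trivially and maps isomorphically onto an open subgroup of $\overline{\Gamma}_i$. Thus $\widehat{\Gamma}_i$ is commensurable with $\overline{\Gamma}_i$. Commensurability is transitive, so $\overline{\Gamma}_1$ and $\overline{\Gamma}_2$ are commensurable, and Theorem~\ref{thm:congruence} applies.
\end{proof}

\end{document}
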